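\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\define}[1]{\textbf{#1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}

\title[Multidimensional configurations of linear complexity]{Multidimensional configurations of linear complexity are codings of rotations}
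\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A configuration on $\ZZ^d$ has linear complexity if the number of its patterns in a rectangular box, of any orientation, is at most a constant times the volume of the box. For $d=1$ this class contains the primitive substitutive sequences and many weakly mixing examples. We show that for $d\geq2$ it is rigid. An aperiodic uniformly recurrent configuration of linear complexity codes a rotation of a finite union of circles, or of an odometer, through a partition with finite boundary. In particular it has pure point spectrum. We then determine all uniformly recurrent configurations which have the complexity of a multidimensional Sturmian configuration on every connected support. Barbieri and Labb\'e asked whether they must be Sturmian. The answer is yes for $d=2$, no for every $d\geq3$, and yes in all dimensions for totally minimal configurations. The rotation is obtained by identifying asymptotic configurations.
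\end{abstract}

\maketitle

\section{Introduction}

To a vector $\alpha\in[0,1)^d$ and a number $\rho\in\RR$ one attaches two maps $\ZZ^d\to\{0,1,\dots,d\}$, namely
\[
s_{\alpha,\rho}(n)=\sum_{i=1}^d\big(\lfloor\alpha_i+n\cdot\alpha+\rho\rfloor-\lfloor n\cdot\alpha+\rho\rfloor\big)
\quad\text{and}\quad
s'_{\alpha,\rho}(n)=\sum_{i=1}^d\big(\lceil\alpha_i+n\cdot\alpha+\rho\rceil-\lceil n\cdot\alpha+\rho\rceil\big).
\]
When $1,\alpha_1,\dots,\alpha_d$ are linearly independent over $\QQ$, these are the $d$-dimensional \define{Sturmian configurations}. They record the position of $\rho+n\cdot\alpha$ in a partition of the circle $\TT=\RR/\ZZ$ into $d+1$ arcs. For $d=2$ they code discrete planes \cite{BV}.

For $d=1$, the rotation can be detected by counting. By the theorem of Morse, Hedlund and Coven \cite{MH,CH}, a recurrent biinfinite sequence is Sturmian exactly when it has $n+1$ factors of each length $n$. Barbieri, Labb\'e and Starosta \cite{BLS} related this count to \define{asymptotic pairs}, that is, pairs of configurations which differ at finitely many sites. Barbieri and Labb\'e \cite{BL} carried the relation over to $\ZZ^d$, and characterized by their complexity the Sturmian configurations that belong to an asymptotic pair. Their theorem assumes that an asymptotic pair of a prescribed form is given. They left open whether the complexity of a single configuration is enough to reveal the rotation.

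We show that in dimension at least two a rotation is already forced by the order of growth of the complexity. Let $\Sigma$ be a finite alphabet and let $x\in\Sigma^{\ZZ^d}$ be a configuration. For a finite set $S\subset\ZZ^d$, let $P_x(S)$ be the number of patterns with support $S$ that appear in $x$. By a \define{box} we mean an isometric image in $\RR^d$ of $[0,\ell_1]\times\dots\times[0,\ell_d]$, where all $\ell_i\geq1$. We say that $x$ has \define{linear complexity} if there is a constant $C$ such that
\[
P_x(Q\cap\ZZ^d)\leq C\vol(Q)\quad\text{for every box }Q.
\]
This holds, for instance, if $P_x(S)\leq C\,\#S$ for all nonempty connected supports $S$, or for all nonempty convex ones.

For $d=1$ this is the usual notion, and it is very flexible. It is satisfied by fixed points of primitive substitutions and by codings of interval exchanges, and it is compatible with weak mixing, see \cite{Fogg}. To describe what remains for $d\geq2$, consider configurations of the form
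\begin{equation}\label{eq:coding}
x_n=f(\rho+\alpha(n)),\qquad n\in\ZZ^d.
\end{equation}
Here $G$ is an infinite compact metrizable abelian group, $\rho\in G$, the homomorphism $\alpha\colon\ZZ^d\to G$ has dense image, and $f\colon G\to\Sigma$ is locally constant outside a \emph{finite} set. We call $x$ a \define{circle coding} if $G=\TT\times\Phi$ with $\Phi$ finite, and $f$ is everywhere right-continuous or everywhere left-continuous. We call $x$ an \define{odometer coding} if $G$ is profinite.

\begin{maintheorem}\label{thm:A}
Let $d\geq2$ and let $x\in\Sigma^{\ZZ^d}$ be a uniformly recurrent configuration whose group of periods has rank at most $d-2$. If $x$ has linear complexity, then $x$ is a circle coding or an odometer coding. Moreover, its orbit closure is uniquely ergodic and has pure point spectrum.
\end{maintheorem}

The condition on periods only excludes configurations that are recodings of one-dimensional sequences. Both alternatives occur. Every circle coding has linear complexity, and so do the simple Toeplitz words of \cite{KX,QRWX}. We do not determine which odometer codings have linear complexity. The theorem fails if only boxes parallel to the axes are used, and it fails if the linear bound is replaced by any superlinear one, see Section~\ref{sec:sharp}.

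We say that $x$ is \define{totally minimal} if every subgroup of finite index of $\ZZ^d$ acts minimally on its orbit closure. For such configurations we obtain a characterization.

\begin{maintheorem}\label{thm:B}
Let $d\geq2$ and let $x\in\Sigma^{\ZZ^d}$ be a totally minimal configuration whose group of periods has rank at most $d-2$. The following are equivalent.
\begin{enumerate}
\item $x$ has linear complexity.
\item $P_x(S)/\#S$ is bounded over all nonempty finite connected sets $S$.
\item $P_x(S)/\#S$ is bounded over all nonempty finite sets $S$.
\item $x$ is a circle coding with $G=\TT$.
\end{enumerate}
\end{maintheorem}

Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:structure}. We now return to the exact count. Let $e_1,\dots,e_d$ be the canonical basis of $\ZZ^d$ and let $F=\{0,-e_1,\dots,-e_d\}$. It is shown in \cite{BL} that a Sturmian configuration satisfies
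\begin{equation}\label{eq:exact}
P_x(S)=\#(F-S)\quad\text{for every nonempty finite connected }S\subset\ZZ^d.
\end{equation}
Question~1 of \cite{BL} asks whether every uniformly recurrent solution of \eqref{eq:exact} is Sturmian, which we understand up to renaming the symbols. It is proposed there as the full extension of the Morse--Hedlund--Coven theorem to $\ZZ^d$.

We find all the solutions. Two finite subsets of a circle are \define{linked} if they are not contained in two disjoint arcs. The \define{circles} of $G=\TT\times\Phi$ are its connected components. A \define{linked coding} is a circle coding for which $\alpha$ is injective and the following hold.
\begin{itemize}
\item[(L1)] The set $\alpha(F)$ has at least two points on each circle of $G$. The function $f$ is constant on each of the $d+1$ arcs of $G\setminus\alpha(F)$, with different values on different arcs.
\item[(L2)] For each $i$, the sets $\alpha(F)$ and $\alpha(F)-\alpha(e_i)$ are linked on each circle of $G$.
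\end{itemize}

\begin{maintheorem}\label{thm:C}
Let $d\geq2$. A uniformly recurrent configuration $x\in\Sigma^{\ZZ^d}$ satisfies \eqref{eq:exact} if and only if it is a linked coding. If $d=2$, or if $x$ is totally minimal, this happens if and only if $x$ is Sturmian up to renaming the symbols. For every $d\geq3$ there are linked codings which are not Sturmian under any renaming.
\end{maintheorem}

Theorem~\ref{thm:C} is proved in Section~\ref{sec:sturmian}.

The closest earlier result to Theorem~\ref{thm:A} is due to Le, Pavlov and Schlortt \cite[Theorem~C]{LPS}. They consider recurrent nonperiodic binary sequences whose \emph{maximal} pattern complexity is not superlinear, and show that these come from circle rotations or from Toeplitz subshifts. Their hypothesis controls arbitrary supports, as in item (3) of Theorem~\ref{thm:B}. It makes the system null, so that the theory of null systems provides a group rotation at the outset. The idea of bounding the boundary of a partition of the group by counting patterns, and then identifying the group, appears in their work. A bound on boxes does not imply nullness in dimension one, and our main task is to construct the rotation.

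The construction has three steps. First, counting along a generic line shows that two configurations which agree on a half-space differ at only finitely many sites. This is where $d\geq2$ matters. Second, the discrepancy of \cite{BLS} lifts to a homomorphism of modules over a ring of Laurent polynomials, and a rank computation shows that there are finitely many asymptotic pairs up to translation. This parallels the finiteness of asymptotic components in dimension one \cite{DDMP}. Laurent polynomials were applied to low complexity configurations by Kari and Szabados \cite{KS}. Third, we identify asymptotic configurations. Either the quotient is seen directly to be equicontinuous, or it is an inverse limit of subshifts of smaller rank and we argue by induction. The first case was suggested by the rigidity of group actions on regular curves \cite{GM,SXY}, though we use none of those results.

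\section{Preliminaries}\label{sec:prelim}

The shift acts on $\Sigma^{\ZZ^d}$ by $(\sigma^nx)_m=x_{m+n}$. A \define{subshift} is a nonempty closed invariant set $X\subset\Sigma^{\ZZ^d}$. We put $P_X(S)=\#\{x|_S:x\in X\}$ and define linear complexity for $X$ as for configurations. A configuration $x$ is uniformly recurrent if and only if its orbit closure $X$ is minimal, and we have $P_x=P_X$. All points of a minimal subshift have the same stabilizer, the group of periods $\Per(X)$. If this group is trivial, $X$ is \define{aperiodic}. Connectedness in $\ZZ^d$ refers to the nearest neighbor graph, and $|\cdot|$ is the Euclidean norm.

The \define{difference set} of $x$ and $y$ is $D(x,y)=\{n\in\ZZ^d:x_n\neq y_n\}$. Thus $x$ and $y$ are asymptotic when $D(x,y)$ is finite. The pair is \define{non-trivial} if $x\neq y$, and the classes of this equivalence relation are the \define{asymptotic classes}. We call $x$ and $y$ \define{distal} if $D(x,y)$ is \define{syndetic}, that is, if it meets every ball of some fixed radius.

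\subsection{Basic properties of subshifts}

The second part of the next lemma is classical, see \cite{BoL}.

\begin{lemma}\label{lem:basic}
Let $X$ be a subshift.
\begin{enumerate}
\item If $X$ is minimal and aperiodic and $n\neq0$, there is a finite set $B$ such that $x|_B\neq(\sigma^nx)|_B$ for all $x\in X$. In particular, distinct points of the same orbit are distal.
\item If $X$ is infinite, there are $x,y\in X$ and a unit vector $u$ with $0\in D(x,y)\subset\{n:n\cdot u\geq0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) failed, compactness would give a point with period $n$. For (2), choose distinct $x^k,y^k\in X$ that agree on the ball of radius $k$ about $0$, and let $p_k\in D(x^k,y^k)$ have minimal norm. Any limit point $(x,y,u)$ of $(\sigma^{p_k}x^k,\sigma^{p_k}y^k,p_k/|p_k|)$ is as required.
\end{proof}

Let $S$ be a totally ordered finite set and let $\Omega\subset\Sigma^S$ be nonempty. A \define{fork} of $\Omega$ consists of a site $q\in S$ and a pattern on the sites before $q$ which has two extensions in $\Omega$ that differ at $q$. The forks are the branching vertices of the prefix tree of $\Omega$, so
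\begin{equation}\label{eq:forks}
\#\Omega>\#\{\text{forks of }\Omega\}.
\end{equation}

\begin{lemma}\label{lem:stable}
Let $X\subset\Sigma^{\ZZ^d}$ be a subshift.
\begin{enumerate}
\item If $P_X(S)\leq C\,\#S$ for all nonempty finite connected $S$, then $X$ has linear complexity.
\item Suppose that $X$ has linear complexity. Let $\iota\colon\ZZ^r\to\ZZ^d$ be an injective homomorphism and let $g$ be a continuous map from $X$ to a finite alphabet. Then the subshift $\{(g(\sigma^{\iota(n)}x))_{n\in\ZZ^r}:x\in X\}$ has linear complexity. In particular, so does every subshift factor of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given a box $Q$, the sites $n$ such that $n+[0,1]^d$ meets $Q$ form a connected set. It contains $Q\cap\ZZ^d$ and has at most $(1+2\sqrt d)^d\vol(Q)$ elements.

(2) Extend $\iota$ linearly. Let $Q\subset\RR^r$ be a box with sides $\ell_1\geq\dots\geq\ell_r\geq1$ in the directions $u_1,\dots,u_r$. Apply the Gram--Schmidt process to $\iota(u_1),\dots,\iota(u_r)$ and complete the result to an orthonormal basis of $\RR^d$. The width of $\iota(Q)$ along the $k$-th basis vector is at most $r\|\iota\|\ell_k$ if $k\leq r$, and is zero otherwise. If $g$ depends only on the sites of a finite set $W$, then $\iota(Q)+W$ therefore lies in a box of volume $O(\vol Q)$. The pattern of $x$ on that box determines the new pattern on $Q$.
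\end{proof}

\subsection{Rotation factors and their boundary}

\begin{definition}
Let $X$ be a minimal subshift. A \define{rotation factor} of $X$ is a continuous map $\pi\colon X\to G$ onto an infinite compact metrizable abelian group such that $\pi(\sigma^nx)=\pi(x)+\alpha(n)$ for some homomorphism $\alpha\colon\ZZ^d\to G$. Its \define{boundary} is the set $\partial$ of those $z\in G$ for which $x\mapsto x_0$ is not constant on $\pi^{-1}(z)$.
\end{definition}

The image of $\alpha$ is then dense, and $G$ is uncountable. We equip $G$ with an invariant metric. We shall use the standard fact that a minimal equicontinuous action of $\ZZ^d$ on a compact metrizable space is conjugate to an action by translations on a compact abelian group \cite[Chapter~3]{Aus}.

\begin{lemma}\label{lem:rotation}
Let $\pi\colon X\to G$ be a rotation factor with boundary $\partial$.
\begin{enumerate}
\item The set $\partial$ is closed. There is a locally constant $f\colon G\setminus\partial\to\Sigma$ such that $x_n=f(\pi(x)+\alpha(n))$ whenever $\pi(x)+\alpha(n)\notin\partial$.
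\item Configurations with different images under $\pi$ are distal.
\item If $\partial$ is countable, the fibers over $G\setminus(\partial+\alpha(\ZZ^d))$ are singletons, their union is dense in $X$, and $\ker\alpha=\Per(X)$.
\item If $\partial$ is finite and $X$ is aperiodic, the fibers of $\pi$ are the asymptotic classes.
\end{enumerate}
\end{lemma}

\begin{proof}
The closed sets $\pi(\{x:x_0=a\})$, $a\in\Sigma$, cover $G$, and $\partial$ is the union of their pairwise intersections. This gives (1). If $x$ and $y$ are not distal, then $\sigma^nx$ and $\sigma^ny$ come arbitrarily close to each other. As $\pi(\sigma^nx)-\pi(\sigma^ny)=\pi(x)-\pi(y)$, uniform continuity gives (2).

In (3), the fibers are singletons by (1). Their union is nonempty and invariant, hence dense, and its points are fixed by $\ker\alpha$. The inclusion $\Per(X)\subset\ker\alpha$ is clear. In (4), $\alpha$ is injective by (3), so points of the same fiber are asymptotic by (1). The converse follows from (2).
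\end{proof}

\begin{lemma}\label{lem:group}
Let $\pi\colon X\to G$ be a rotation factor with finite boundary. Then one of the following holds.
\begin{enumerate}
\item $G$ is profinite and every $x\in X$ is an odometer coding.
\item $G=\TT\times\Phi$ with $\Phi$ finite, and every $x\in X$ is given by \eqref{eq:coding} with $\rho=\pi(x)$ and with the right-continuous or the left-continuous extension of $f$. In particular, fibers have at most two points, and $f$ has a jump at every point of $\partial$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $G$ is profinite and fix $x\in X$. Since $\ker\alpha=\Per(X)$, we can extend $f$ to $\partial$ so that \eqref{eq:coding} holds with $\rho=\pi(x)$.

Otherwise, the dual group of $G$ has an element of infinite order, so it has a nonzero homomorphism to $\RR$. By duality there is a non-trivial continuous homomorphism $\gamma\colon\RR\to G$. Suppose that a coset $z+\gamma(\RR)$ avoids the countable set $\partial+\alpha(\ZZ^d)$. Then each map $t\mapsto f(z+\gamma(t)+\alpha(n))$ is locally constant on $\RR$, hence constant. All fibers over the coset would contain the same configuration, which is absurd. So $\gamma(\RR)$ has countably many cosets. By Baire's theorem some $\gamma([-k,k])$ has nonempty interior. Thus $\gamma(\RR)$ is an open subgroup, and so it is compact and of finite index. By the open mapping theorem it is isomorphic to $\RR/\ker\gamma$, which must be $\TT$. As $\TT$ is divisible, $G$ splits as $\TT\times\Phi$.

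Every $x\in X$ is a limit of points $x^k$ with $\pi(x^k)\notin\partial+\alpha(\ZZ^d)$. Along a subsequence, $\pi(x^k)$ is constant or tends to $\pi(x)$ from one side. Passing to the limit in Lemma~\ref{lem:rotation}(1) gives the formula for $x$.
\end{proof}

\section{Counting patterns along generic lines}\label{sec:lines}

In this section $d\geq2$, and $X\subset\Sigma^{\ZZ^d}$ is a minimal aperiodic subshift of linear complexity. We derive three finiteness statements from the bound on long thin boxes.

\subsection{Tubes}

Put $w=1+\sqrt d$ and $\lambda=2\sqrt d$. Given a unit vector $\theta$, choose for each integer $j\geq0$ a site $s_j$ with $|s_j-j\lambda\theta|\leq\sqrt d/2$, and set
\[
S_N=\{n\in\ZZ^d:\dist(n,[0,\lambda N]\theta)\leq w\},\qquad
T_\theta=\{n\in\ZZ^d:\dist(n,\RR\theta)\leq\sqrt d\}.
\]
We give $S_N$ a total order for which $n\mapsto n\cdot\theta$ is nondecreasing. The sites $s_j$ are distinct, their differences lie in $T_\theta$, and $s_j\in S_N$ for $j\leq N$. Linear complexity gives, for each finite set $W$, a constant $C_W$ independent of $\theta$ such that
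\begin{equation}\label{eq:tube}
P_X(S_N+W)\leq C_WN\quad\text{for all }N\geq1.
\end{equation}
We write $C_0$ for $C_{\{0\}}$. By the triangle inequality, if a site $b$ is within distance $1$ of the ray $-\RR_+\theta$, there is $j_0$, independent of $N$, such that
\begin{equation}\label{eq:behind}
s_j+b\in S_N\quad\text{whenever }j_0\leq j\leq N.
\end{equation}

We say that $\theta$ \define{sees} a set $E\subset\ZZ^d$ if infinitely many points of $E$ are within distance $1$ of $\RR_+\theta$.

\begin{lemma}\label{lem:generic}
Given countably many syndetic sets, the unit vectors that see all of them are dense in the sphere.
\end{lemma}

\begin{proof}
Let $E$ be syndetic and $k\geq1$. The set of $\theta$ such that $\dist(n,\RR_+\theta)<1$ for some $n\in E$ with $|n|>k$ is open. It contains the directions $n/|n|$ of all these $n$, so it is dense. Now apply Baire's theorem.
\end{proof}

Let $\alpha$ be an injective homomorphism from $\ZZ^d$ to an abelian group, for instance the identity of $\ZZ^d$. A subset of that group is \define{$\theta$-separated} if no two distinct elements of it have their difference in $\alpha(T_\theta)$.

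\begin{lemma}\label{lem:two}
Let $\theta,\theta'$ be nonparallel unit vectors. If the $\theta$-separated subsets and the $\theta'$-separated subsets of a set $E$ have bounded cardinality, then $E$ is finite.
\end{lemma}

\begin{proof}
Taking maximal separated subsets, we cover $E$ by finitely many sets $(z+\alpha(T_\theta))\cap(z'+\alpha(T_{\theta'}))$. Each of them is finite, because $\alpha$ is injective and a translate of $T_\theta$ has bounded intersection with $T_{\theta'}$.
\end{proof}

\begin{lemma}\label{lem:first}
Let $u,\theta$ be unit vectors with $\theta\cdot u\geq1/2$. Let $x,y$ be configurations such that $0\in D(x,y)\subset\{n:n\cdot u\geq-a\}$. For $0\leq j\leq N$, the first site $q\in S_N$ at which $\sigma^{-s_j}x$ and $\sigma^{-s_j}y$ differ satisfies $|q-s_j|\leq2a+6w$.
\end{lemma}

\begin{proof}
The two configurations differ at $s_j$. Hence $q$ exists, and $q-s_j=\tau\theta+v$ with $\tau\leq0$, $v\perp\theta$ and $|v|\leq2w$. Since $q-s_j\in D(x,y)$, we have $-a\leq\tau/2+2w$. Thus $|\tau|\leq2a+4w$.
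\end{proof}

\subsection{Linear complexity produces asymptotic pairs}

\begin{proposition}\label{prop:pair}
The subshift $X$ contains a non-trivial asymptotic pair.
\end{proposition}

\begin{proof}
Take $x,y,u$ from Lemma~\ref{lem:basic}(2). We show that $D(x,y)$ is finite. Choose $\theta$ with $\theta\cdot u>1/2$ such that $-\theta$ sees $D(\sigma^px,\sigma^{p'}x)$ for all $p\neq p'$. By Lemmas~\ref{lem:basic}(1) and~\ref{lem:generic}, and because $d\geq2$, there are two nonparallel choices of $\theta$. By Lemma~\ref{lem:two}, it suffices to prove that $m\leq C_0$ for every $\theta$-separated set $\{p_1,\dots,p_m\}\subset D(x,y)$.

For $0\leq j\leq N$, let $q_{ij}$ be the first site of $S_N$ at which $\sigma^{p_i-s_j}x$ and $\sigma^{p_i-s_j}y$ differ. Lemma~\ref{lem:first}, applied to the pairs $(\sigma^{p_i}x,\sigma^{p_i}y)$, gives a number $R$ independent of $i,j,N$ with $|q_{ij}-s_j|\leq R$. The site $q_{ij}$ and the restriction of $\sigma^{p_i-s_j}x$ to the earlier sites form a fork of the set of patterns of $X$ on $S_N$.

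Let $E$ be the finite set of sites within distance $2R$ of some $p_i$. For distinct $p,p'\in E$, choose a site $b=b(p,p')$ within distance $1$ of $-\RR_+\theta$ such that
\[
b\cdot\theta<-R\qquad\text{and}\qquad x_{p+b}\neq x_{p'+b}.
\]
Let $j_0$ satisfy \eqref{eq:behind} for all these sites $b$.

We claim that the forks with $j_0\leq j\leq N$ are distinct. Suppose that $(i,j)\neq(i',j')$ give the same fork. Then $|s_j-s_{j'}|\leq2R$, so $p'=p_{i'}+s_j-s_{j'}$ belongs to $E$. Moreover $p'\neq p_i$, by separation if $i\neq i'$, and because $s_j\neq s_{j'}$ if $i=i'$. Let $b=b(p_i,p')$. The site $s_j+b$ lies in $S_N$ and comes before $q_{ij}$. At this site, $\sigma^{p_i-s_j}x$ and $\sigma^{p_{i'}-s_{j'}}x$ carry the different symbols $x_{p_i+b}$ and $x_{p'+b}$. This contradiction proves the claim.

By \eqref{eq:forks} and \eqref{eq:tube} we get $m(N-j_0)\leq C_0N$ for all large $N$. Hence $m\leq C_0$.
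\end{proof}

\subsection{Infinite factors have small fibers}

\begin{proposition}\label{prop:fibers}
Let $\varphi\colon X\to X'$ be a factor map onto an infinite subshift. Then some fiber of $\varphi$ contains no infinite set of pairwise distal configurations.
\end{proposition}

\begin{proof}
Let $W\ni0$ be a finite set such that $\varphi(x)_0$ depends only on $x|_W$. Take $x',y'\in X'$ and $u$ from Lemma~\ref{lem:basic}(2). Suppose that $\varphi^{-1}(x')$ contains pairwise distal points $x^1,\dots,x^k$, and that $\varphi^{-1}(y')$ contains pairwise distal points $y^1,\dots,y^k$. We shall bound $k$.

Choose $\theta$ with $\theta\cdot u>1/2$ such that $-\theta$ sees all the sets $D(x^i,x^{i'})$ and $D(y^i,y^{i'})$ with $i\neq i'$. By \eqref{eq:behind} there is $j_0$ such that, for $j_0\leq j\leq N$, the $k$ configurations $\sigma^{-s_j}x^i$ have distinct restrictions to $S_N$, and so do the $k$ configurations $\sigma^{-s_j}y^i$.

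Let $\Omega$ be the set of restrictions to $S_N$ of $\sigma^{-s_j}x'$ and $\sigma^{-s_j}y'$ for $j_0\leq j\leq N$. By Lemma~\ref{lem:first}, for each such $j$ the set $\Omega$ has a fork within distance $6w$ of $s_j$. A site is within distance $6w$ of at most $(12w+1)^d$ of the $s_j$. Hence $\#\Omega\geq(N-j_0)/(12w+1)^d$. Each element of $\Omega$ is the image of at least $k$ patterns of $X$ on $S_N+W$, so $k\,\#\Omega\leq C_WN$. Letting $N\to\infty$ gives $k\leq(12w+1)^dC_W$.
\end{proof}

\subsection{Countable boundaries are finite}

\begin{proposition}\label{prop:countable}
If a rotation factor $\pi\colon X\to G$ has countable boundary $\partial$, then $\partial$ is finite.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:rotation}(3), $\alpha$ is injective. The set $\alpha^{-1}(O)$ is syndetic for every nonempty open $O\subset G$. Choose $\theta$ which sees these sets for all $O$ in a countable base. Again there are two nonparallel choices. We shall prove that $m\leq C_0$ for every $\theta$-separated set $\{z_1,\dots,z_m\}$ of isolated points of $\partial$. By Lemma~\ref{lem:two}, $\partial$ then has finitely many isolated points. This suffices, since the isolated points of a countable compact metric space are dense in it.

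Fix $\varepsilon>0$ such that no point of $\partial\setminus\{z_i\}$ is within distance $\varepsilon$ of $z_i$, for each $i$.

\emph{Step 1: a finite part of the tube determines $\pi$ up to $\varepsilon$.} Let $T$ be the set of sites within distance $1$ of $\RR_+\theta$, so that $\alpha(T)$ is dense in $G$. Suppose that $z=\pi(x)$ and $z'=\pi(y)$ are different. Pick $t_0\in G$ with $z+t_0,z'+t_0\notin\partial+\alpha(\ZZ^d)$. The configurations over these two points differ at some site $n$. So the open set
\[
\{t\in G: z+t\notin\partial,\ z'+t\notin\partial,\ f(z+t)\neq f(z'+t)\}
\]
contains $t_0+\alpha(n)$, and therefore it meets $\alpha(T)$. Thus $x|_T\neq y|_T$. By compactness there is a finite set $B\subset T$ such that
\begin{equation}\label{eq:locate}
x|_B=y|_B\quad\Longrightarrow\quad\dist(\pi(x),\pi(y))<\varepsilon.
\end{equation}

\emph{Step 2: discarding few indices.} The points $z_{ij}=z_i-\alpha(s_j)$ are pairwise distinct, by separation. Call $(i,j)$ \emph{good} if $z_{ij}$ is outside the countable compact set $K=\partial-\alpha(B)$. We claim that for each $i$, the set of $j$ with $(i,j)$ good has density one.

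Fix $\delta>0$ and enumerate $K=\{v_1,v_2,\dots\}$. For each $l$, the vectors $s_j-s_{j'}$ with $0<|j-j'|\leq2^l/\delta$ form a finite subset of $\ZZ^d\setminus\{0\}$. As $\alpha$ is injective, $v_l$ has an open neighborhood which the sequence $(z_{ij})_j$ visits with gaps larger than $2^l/\delta$. Finitely many of these neighborhoods cover $K$. The visits to $K$ thus have upper density at most $\sum_l\delta2^{-l}\leq\delta$, which proves the claim.

\emph{Step 3: counting.} If $(i,j)$ is good, all points of $\pi^{-1}(z_{ij})$ have the same pattern $\kappa_{ij}$ on $B$. Since $z_{ij}+\alpha(s_j)=z_i\in\partial$, this fiber contains two points $x^{ij},y^{ij}$ that differ at $s_j$.

Let $(i',j')\neq(i,j)$ be good with $\kappa_{i'j'}=\kappa_{ij}$. By \eqref{eq:locate} we have $0<\dist(z_{ij},z_{i'j'})<\varepsilon$. So $z_{ij}+\alpha(s_{j'})$ differs from $z_{i'}$ and is within distance $\varepsilon$ of it, and hence is not in $\partial$. It follows that $x^{ij}$ and $y^{ij}$ agree at $s_{j'}$. In particular $j'\neq j$.

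Take $N$ so large that $B\subset S_N$, and fix a pattern $\kappa$ on $B$. The good pairs $(i,j)$ with $j\leq N$ and $\kappa_{ij}=\kappa$ give distinct sites $s_j$. Restrict the corresponding configurations $x^{ij},y^{ij}$ to these sites. By the previous paragraph, the resulting set of patterns has a fork at each site. By \eqref{eq:forks}, $\kappa$ has at least as many extensions to $S_N$ in $X$ as there are such pairs. Summing over $\kappa$ gives $P_X(S_N)\geq mN-o(N)$, and so $m\leq C_0$.
\end{proof}

\section{The structure of subshifts of linear complexity}\label{sec:structure}

We now construct the rotation and prove Theorems~\ref{thm:A} and~\ref{thm:B}. Up to and including Theorem~\ref{thm:aperiodic}, we keep the assumption that $d\geq2$ and that $X$ is minimal, aperiodic and of linear complexity.

\subsection{There are finitely many asymptotic pairs up to translation}

Let $M(X)$ be the algebra of locally constant functions $X\to\QQ$. It is countable, and the functions that depend only on the sites of $S$ form a subspace of dimension $P_X(S)$. The rule $t^n\cdot g=g\circ\sigma^n$ makes $M(X)$ a module over the integral domain $\Rcal=\QQ[t_1^{\pm1},\dots,t_d^{\pm1}]$. The \define{rank} of an $\Rcal$-module, written $\rk$, is the supremum of the sizes of its $\Rcal$-linearly independent subsets.

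An asymptotic pair $(x,y)$ in $X$ defines an $\Rcal$-linear map $\Delta_{x,y}\colon M(X)\to\Rcal$ by the finite sum
\[
\Delta_{x,y}(g)=\sum_{n\in\ZZ^d}\big(g(\sigma^ny)-g(\sigma^nx)\big)\,t^{-n}.
\]
This map is nonzero if $x\neq y$. When $g$ is the indicator function of a cylinder, the value of $\Delta_{x,y}(g)$ at $t=(1,\dots,1)$ is the discrepancy studied in \cite{BLS}.

\begin{lemma}\label{lem:rank}
If $X$ contains $m$ asymptotic pairs whose $2m$ members lie in distinct orbits, then $m\leq\rk M(X)$. Moreover,
\[
\rk M(X)\leq\liminf_{N\to\infty}\frac{P_X(\{1,\dots,N\}^d)}{N^d}<\infty.
\]
\end{lemma}

\begin{proof}
Let the pairs be $(x^i,y^i)$, and suppose that $\sum_ia_i\Delta_{x^i,y^i}=0$ with $a_i=\sum_na_{i,n}t^n\in\Rcal$. Taking constant terms gives
\[
\sum_{i,n}a_{i,n}\big(g(\sigma^ny^i)-g(\sigma^nx^i)\big)=0\quad\text{for all }g\in M(X).
\]
The finitely many points in this sum are distinct, so all $a_{i,n}$ vanish. Thus the image of $(\Delta_{x^i,y^i})_i\colon M(X)\to\Rcal^m$ is annihilated by no nonzero linear form. It has rank $m$, and so $m\leq\rk M(X)$.

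Now let $g_1,\dots,g_l$ be $\Rcal$-linearly independent, and suppose that they depend only on the sites of $[-k,k]^d$. The $lN^d$ functions $t^ng_i$ with $n\in\{1,\dots,N\}^d$ are linearly independent over $\QQ$. Hence $lN^d\leq P_X(\{1,\dots,N+2k\}^d)$, which gives the second assertion.
\end{proof}

Let $\Ecal$ be the set of asymptotic pairs $(x,y)$ in $X$ with $x_0\neq y_0$. The asymptotic pairs that differ at a site $n$ are the elements of $\sigma^{-n}\Ecal$.

\begin{lemma}\label{lem:finite}
There are finitely many non-trivial asymptotic pairs in $X$ up to translation. The set $\Ecal$ and all asymptotic classes are finite, and the asymptotic relation is closed in $X\times X$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(1), the members of an asymptotic class lie in distinct orbits. Lemma~\ref{lem:rank} then shows that each class is finite, and that up to translation there are finitely many classes with more than one element. This gives the first assertion. Each pair has a finite difference set, so $\Ecal$ is finite.

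Finally, suppose that asymptotic pairs converge to $(x,y)$ with $x_n\neq y_n$. Then they eventually belong to the finite set $\sigma^{-n}\Ecal$, and so does their limit.
\end{proof}

\subsection{Identifying asymptotic configurations}

Consider
\[
A(X)=\{g\in M(X):g(x)=g(y)\text{ for every asymptotic pair }(x,y)\text{ in }X\}.
\]
It is a subalgebra and a submodule of $M(X)$, and it contains the indicator functions of the level sets of its elements. By Proposition~\ref{prop:pair}, it lies in the kernel of a nonzero $\Rcal$-linear map $M(X)\to\Rcal$. Therefore
\begin{equation}\label{eq:drop}
\rk A(X)<\rk M(X).
\end{equation}

\begin{proposition}\label{prop:dichotomy}
Either $A(X)$ has finite dimension over $\QQ$, or any two points of $X$ on which all functions of $A(X)$ agree are asymptotic.
\end{proposition}

\begin{proof}
Write $x\approx y$ if $g(x)=g(y)$ for all $g\in A(X)$. Let $H$ be the group of those $n$ for which $g\circ\sigma^n=g$ for all $g\in A(X)$. If $\sigma^nx\approx x$ for a single $x$, then $n\in H$. Indeed, for every $g\in A(X)$ the function $g\circ\sigma^n-g$ then vanishes on the dense orbit of $x$.

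Let $K$ be a class of $\approx$, and let $D_K$ be the union of the difference sets of the asymptotic pairs in $K$. If two such pairs are translates of each other, the translation belongs to $H$. By Lemma~\ref{lem:finite}, we get $D_K\subset H+E$ for some finite set $E$.

We claim that all points of $K$ agree at each site $n\notin D_K$. An asymptotic pair lies within one class of $\approx$, so the finitely many pairs of $\sigma^{-n}\Ecal$ lie outside $K$. Multiplying indicator functions of level sets, we find $h\in A(X)$ which equals $1$ on $K$ and $0$ on these pairs. If $g$ is any function of the symbol at $n$, then $hg\in A(X)$. Hence $g$ is constant on $K$, as claimed.

If $H=\{0\}$, every $D_K$ is finite and the second alternative holds. Otherwise take $n\in H\setminus\{0\}$ and $x\in K$. Then $\sigma^nx\in K$, so $H+E$ contains the syndetic set $D(x,\sigma^nx)$. Thus $H$ has finite index. An element $g\in A(X)$ is determined by the $H$-periodic function $m\mapsto g(\sigma^mx)$, so the first alternative holds.
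\end{proof}

\begin{proposition}\label{prop:equicontinuous}
If $A(X)$ has finite dimension, then $X$ has a rotation factor with finite boundary.
\end{proposition}

\begin{proof}
For a clopen set $V\subset X$, let $A_V$ be the algebra of locally constant functions $V\to\QQ$ which agree on the two members of every asymptotic pair contained in $V$. By Lemma~\ref{lem:finite}, only finitely many asymptotic pairs have exactly one member in $V$. A function of $A_V$ that vanishes at these members extends by zero to an element of $A(X)$. So $A_V$ has finite dimension, and it is spanned by the indicator functions of a finite clopen partition of $V$. If $U$ is an atom of this partition, every element of $A_U$ extends by zero to an element of $A_V$, and is therefore constant. We conclude that every $x\in X$ has arbitrarily small clopen neighborhoods $U$ with $A_U=\QQ$.

Fix $x\in X$ and a finite set $B\subset\ZZ^d$. Choose such a neighborhood $U$ of $x$ with $U\cap\sigma^mU=\varnothing$ for all nonzero $m\in B-B$. Let $y\in U$ and $n\in D(x,y)$. The symbol at $n$ is not constant on $U$, so some asymptotic pair contained in $U$ differs at $n$. That is, $\sigma^{-n}x^*\in U$ for some $(x^*,y^*)\in\Ecal$. For a given $x^*$, this happens for at most one $n$ in each translate of $B$. Hence
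\begin{equation}\label{eq:sparse}
\#\big(D(x,y)\cap(B+v)\big)\leq\#\Ecal\qquad\text{for all }y\in U\text{ and }v\in\ZZ^d.
\end{equation}
Now let $x^k\to x$ and let $n_k\in\ZZ^d$ be arbitrary. As $B$ is arbitrary in \eqref{eq:sparse}, every limit point of $(\sigma^{n_k}x^k,\sigma^{n_k}x)$ is a pair that differs at no more than $\#\Ecal$ sites. In particular it is asymptotic.

Let $Y$ be the quotient of $X$ by the asymptotic relation. By Lemma~\ref{lem:finite} it is an infinite compact metrizable space, and $\ZZ^d$ acts on it minimally. If the action were not equicontinuous, there would be $\xi^k\to\xi$ in $Y$ and $n_k\in\ZZ^d$ such that the distance between $\sigma^{n_k}\xi^k$ and $\sigma^{n_k}\xi$ stays bounded away from zero. Along a subsequence, lifts $x^k$ of $\xi^k$ converge to a lift $x$ of $\xi$, contradicting the previous paragraph. So $X\to Y$ is a rotation factor. Its boundary is the image of the members of the pairs in $\Ecal$, which is finite.
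\end{proof}

\subsection{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}

\begin{theorem}\label{thm:aperiodic}
Let $d\geq2$. Every minimal aperiodic subshift $X\subset\Sigma^{\ZZ^d}$ of linear complexity has a rotation factor with finite boundary.
\end{theorem}

\begin{proof}
We use induction on $\rk M(X)$, over all alphabets. Assume that the theorem holds for all smaller ranks. By Propositions~\ref{prop:dichotomy} and~\ref{prop:equicontinuous}, we may suppose that $A(X)$ separates any two points that are not asymptotic.

Enumerate $A(X)=\{g_1,g_2,\dots\}$ and define factor maps $\varphi_i\colon X\to X_i$ onto subshifts by
\[
\varphi_i(x)_n=(g_1(\sigma^nx),\dots,g_i(\sigma^nx)).
\]
Then $X_i$ is a factor of $X_{i+1}$. Two points of $X$ are asymptotic if and only if they have the same image under every $\varphi_i$. Each $X_i$ is minimal, and has linear complexity by Lemma~\ref{lem:stable}. Composition with $\varphi_i$ embeds $M(X_i)$ in $A(X)$, so $\rk M(X_i)<\rk M(X)$ by \eqref{eq:drop}.

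Suppose first that all $X_i$ are finite. Their inverse limit is an equicontinuous factor of $X$ whose fibers are the asymptotic classes. By Lemma~\ref{lem:finite}, it is infinite and has finite boundary.

Otherwise, after discarding finitely many indices, all $X_i$ are infinite. They are then aperiodic. Indeed, if $X_i$ had a period $n\neq0$, the fiber of $\varphi_i$ through any $x$ would contain the pairwise distal points $\sigma^{kn}x$, $k\in\ZZ$, contrary to Proposition~\ref{prop:fibers}. By the induction hypothesis, $X_i$ has a rotation factor $\psi_i\colon X_i\to G_i$, with homomorphism $\alpha_i$ and finite boundary $\partial_i$.

Put $\pi_i=\psi_i\circ\varphi_i$. After translating the $\psi_i$, we may assume that all $\pi_i$ vanish at one and the same point of $X$. The image $G$ of $\pi=(\pi_i)_i\colon X\to\prod_iG_i$ is then the closure of the image of the homomorphism $(\alpha_i)_i$. So $\pi\colon X\to G$ is a rotation factor.

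We claim that the kernel $N_i$ of the projection $G\to G_i$ is finite. Let $x'\in X_i$. By Lemma~\ref{lem:rotation}(3) and compactness, there are $x^k\to x$ in $X$ such that $\varphi_i(x)=x'$ and each $\varphi_i(x^k)$ is alone in its $\psi_i$-fiber. Given $v\in N_i$, choose $y^k\in X$ with $\pi(y^k)=\pi(x^k)+v$. Then $\pi_i(y^k)=\pi_i(x^k)$, so $\varphi_i(y^k)=\varphi_i(x^k)$. A limit point $y$ of $(y^k)$ satisfies $\varphi_i(y)=x'$ and $\pi(y)=\pi(x)+v$. By Lemma~\ref{lem:rotation}(2), every fiber of $\varphi_i$ thus contains a family of pairwise distal points indexed by $N_i$. Proposition~\ref{prop:fibers} proves the claim.

Let $z$ be in the boundary of $\pi$, and take $x,y\in\pi^{-1}(z)$ with $x_0\neq y_0$. Either $(x,y)$ is in the finite set $\Ecal$, or $\varphi_i(x)\neq\varphi_i(y)$ for some $i$. In the second case $z$ projects into the countable set $\partial_i+\alpha_i(\ZZ^d)$. Since every $N_i$ is finite, the boundary of $\pi$ is countable. By Proposition~\ref{prop:countable} it is finite.
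\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $X$ be the orbit closure of $x$. The group $\Pi=\Per(X)$ has rank $d-r$ with $r\geq2$. Choose a subgroup $\Lambda\cong\ZZ^r$ with $\Lambda\cap\Pi=\{0\}$, and a finite set $W\ni0$ with $W+\Lambda+\Pi=\ZZ^d$. For $y\in X$ put $\hat y=((\sigma^ny)|_W)_{n\in\Lambda}$. The map $y\mapsto\hat y$ is continuous, injective and $\Lambda$-equivariant.

The translates by $W$ of one $\Lambda$-minimal subset of $X$ cover $X$, and any two of them are equal or disjoint. We call them the pieces. Through $y\mapsto\hat y$, each piece is a minimal aperiodic subshift on $\ZZ^r$, which has linear complexity by Lemma~\ref{lem:stable}. By Theorem~\ref{thm:aperiodic} and Lemma~\ref{lem:rotation}(4), its quotient by its asymptotic relation is a rotation factor with finite boundary.

Write $y\equiv y'$ if $\hat y$ and $\hat y'$ are asymptotic. This means that $D(y,y')$ is a finite union of cosets of $\Pi$, so $\equiv$ is invariant under $\ZZ^d$. Equivalent points lie in the same piece, since the pieces are disjoint, closed and $\Lambda$-invariant. Hence $X/{\equiv}$ is the disjoint union of the quotients of the pieces. On this space $\Lambda$ acts equicontinuously and $\Pi$ acts trivially. As $\Lambda+\Pi$ has finite index, $\ZZ^d$ acts equicontinuously. We obtain a rotation factor $\pi\colon X\to G$. Its boundary is contained in the union of the boundaries for the pieces, so it is finite. Lemma~\ref{lem:group} shows that $x$ is a circle coding or an odometer coding.

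Every invariant probability measure on $X$ projects to the Haar measure of $G$, which has no atoms. Since $\pi$ is one-to-one over the complement of a countable set, there is only one such measure, and $\pi$ is a measurable isomorphism. In particular the spectrum is pure point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that $x$ is a circle coding and that $f$ has $k$ discontinuities. The pattern $(f(z+\alpha(n)))_{n\in S}$ is a function of $z$ with at most $k\,\#S$ discontinuities, so $P_x(S)\leq k\,\#S+\#\Phi$. Thus (4) implies (3). Clearly (3) implies (2), and (2) implies (1) by Lemma~\ref{lem:stable}.

Assume (1), and let $\pi\colon X\to G$ be the rotation factor constructed above. If $G$ had a proper open subgroup $G'$, then $\pi^{-1}(G')$ would be a proper closed subset of $X$ invariant under the finite index subgroup $\alpha^{-1}(G')$. Total minimality excludes this, so $G=\TT$ by Lemma~\ref{lem:group}.
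\end{proof}

\section{Configurations with the Sturmian complexity}\label{sec:sturmian}

This section contains the proof of Theorem~\ref{thm:C}. We first compute the complexity of linked codings, and then use Theorem~\ref{thm:aperiodic} for the converse.

\subsection{Linked codings have the Sturmian complexity}

Let $x$ be a circle coding such that $\alpha$ is injective and $f$ is locally constant outside $\alpha(F)$. For a finite set $S$, the pattern $(f(z+\alpha(n)))_{n\in S}$ is constant as $z$ ranges over a connected component of $G\setminus\alpha(F-S)$. We say that the component \define{carries} this pattern. By one-sided continuity of $f$ and density of $\alpha(\ZZ^d)$, the patterns of $x$ on $S$ are exactly those carried by the components. Each of them occurs on a syndetic set, so $x$ is uniformly recurrent. The components are $\#(F-S)$ arcs, together with the circles that avoid $\alpha(F-S)$.

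\begin{lemma}\label{lem:linked}
Let $x$ be a circle coding such that $\alpha$ is injective and \textup{(L1)} holds. Then $x$ satisfies \eqref{eq:exact} if and only if \textup{(L2)} holds.
\end{lemma}

\begin{proof}
By (L1), no circle avoids $\alpha(F-S)$ when $S\neq\varnothing$. So $P_x(S)=\#(F-S)$ if and only if distinct arcs of $G\setminus\alpha(F-S)$ carry distinct patterns.

Assume (L2). Let $S$ be connected, and let $z\neq z'$ in $G\setminus\alpha(F-S)$ give the same pattern. A symbol determines a circle, so $z$ and $z'$ lie on the same circle $\Gamma$. They cut it into two open arcs. For $n\in S$, put $U_n=\Gamma\cap\alpha(F-n)$. By (L1), the points $z$ and $z'$ lie in the same component of $\Gamma\setminus U_n$, so $U_n$ is contained in one of the two arcs. If $n$ and $n'$ are neighbors, then $U_n$ and $U_{n'}$ are linked by (L2), so they are contained in the same arc. As $S$ is connected, one of the two arcs avoids $\alpha(F-S)$. Thus $z$ and $z'$ lie in the same component.

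Conversely, suppose that on some circle the sets $\alpha(F)$ and $\alpha(F-e_i)$ are contained in two disjoint arcs. We may take these arcs to be closed. Pick one point in each of the two gaps between them. These points lie in different components of $G\setminus\alpha(F-\{0,e_i\})$ and give the same pattern on $\{0,e_i\}$.
\end{proof}

\begin{example}\label{ex:counter}
Let $d\geq3$. Choose $a_1$ within $0.01$ of $0.2$, $a_2$ within $0.01$ of $0.85$, and $a_3,\dots,a_d$ within $0.01$ of $0.1$, so that $1,a_1,\dots,a_d$ are linearly independent over $\QQ$. Let $G=\TT\times\ZZ/2\ZZ$ and
\[
\alpha(e_1)=(a_1,1),\qquad\alpha(e_2)=(a_2,1),\qquad\alpha(e_i)=(a_i,0)\quad\text{for }i\geq3.
\]
Then $\alpha$ is injective with dense image. The set $-\alpha(F)$ consists of $U=\{0,a_3,\dots,a_d\}$ on the first circle and $V=\{a_1,a_2\}$ on the second, so we can choose $f$ as in (L1). After the reflection $z\mapsto-z$, condition (L2) asks that the following pairs be linked:
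\[
(U,U+a_i)\text{ and }(V,V+a_i)\text{ for }i\geq3,\qquad
(V,U+a_i)\text{ and }(U,V+a_i)\text{ for }i=1,2.
\]
In the first and third pairs, both sets contain $a_i$. For $i\geq3$, the points of $V\approx\{0.2,0.85\}$ and of $V+a_i\approx\{0.3,0.95\}$ alternate around the circle. The points $0$ and $a_3\approx0.1$ of $U$ alternate with those of $V+a_1\approx\{0.05,0.4\}$, and with those of $V+a_2\approx\{0.05,0.7\}$. So we obtain a linked coding.

In this coding, the symbol at $n$ determines the parity of $n_1+n_2$. In a Sturmian configuration, every symbol occurs in every coset of every subgroup of finite index. Hence the coding is not Sturmian under any renaming.
\end{example}

\subsection{Proof of Theorem~\ref{thm:C}}

In the next three lemmas, $d\geq2$ and $X$ is the orbit closure of a uniformly recurrent configuration that satisfies \eqref{eq:exact}. By Lemma~\ref{lem:stable}, $X$ has linear complexity.

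\begin{lemma}\label{lem:flip}
There are $x^*,y^*\in X$ with $D(x^*,y^*)=F$. In particular, $X$ is aperiodic.
\end{lemma}

\begin{proof}
Let $Q=\{-k,\dots,k\}^d$ with $k\geq3$, and let $E\subset F$. The set $Q\setminus E$ is connected, because $d\geq2$. A vector $m\in F-Q$ is missing from $F-(Q\setminus E)$ exactly when $(F-m)\cap Q\subset E$. In that case $F-m$ meets $F$, so it lies in $Q$ and hence in $E$. This forces $E=F$ and $m=0$. By \eqref{eq:exact},
\[
P_X(Q\setminus F)=P_X(Q)-1\qquad\text{and}\qquad P_X(Q\setminus E)=P_X(Q)\quad\text{for }E\subsetneq F.
\]
So two patterns of $X$ on $Q$ differ exactly on $F$. Letting $k\to\infty$ gives $x^*$ and $y^*$. Every period of $X$ preserves the finite set $D(x^*,y^*)$, so it is zero.
\end{proof}

\begin{lemma}\label{lem:circle}
The subshift $X$ has a rotation factor $\pi\colon X\to\TT\times\Phi$, with $\Phi$ finite, such that $\alpha$ is injective and $\partial=\alpha(F)$.
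\end{lemma}

\begin{proof}
We first show that $A(X)$ has finite dimension. By Lemma~\ref{lem:basic}(1), there is a cube $B$ such that for each $y\in X$ the patterns $(\sigma^my)|_B$, $m\in F$, are distinct. Let $S\supset B$ be finite and connected, let $v\notin S$ be adjacent to $S$, and put $I=(F-v)\setminus(F-S)$.

For $m\in I$, the configurations $\sigma^mx^*$ and $\sigma^my^*$ agree on $S$ and differ at $v$. By the choice of $B$, applied to $y=\sigma^{-v}x^*$, their patterns on $S$ are distinct for distinct $m$. On the other hand, $P_X(S\cup\{v\})-P_X(S)=\#I$ by \eqref{eq:exact}. So restriction from $S\cup\{v\}$ to $S$ identifies these $\#I$ pairs of patterns and no others. Consequently, a function of $A(X)$ that depends only on $S\cup\{v\}$ depends only on $S$. Any larger cube is reached from $B$ by adding adjacent sites one at a time. Hence all functions of $A(X)$ depend only on $B$.

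Let $\pi\colon X\to G$ be given by Theorem~\ref{thm:aperiodic}, and normalize it so that $\pi(x^*)=0$. By Lemma~\ref{lem:rotation}, $\alpha$ is injective and the fibers are the asymptotic classes. Locally constant functions on $G$ lift to $A(X)$, so the infinite group $G$ is not profinite. By Lemma~\ref{lem:group}, $G=\TT\times\Phi$ and each asymptotic class has at most two elements.

Since $P_X(\{1,\dots,N\}^d)=N^d+dN^{d-1}$, Lemma~\ref{lem:rank} shows that every class with two elements is a translate of $\{x^*,y^*\}$. The classes whose members differ at the origin are thus the $\{\sigma^mx^*,\sigma^my^*\}$ with $m\in F$. Therefore $\partial=\alpha(F)$.
\end{proof}

\begin{lemma}\label{lem:cut}
For this rotation factor, $\alpha(F)$ has at least two points on each circle.
\end{lemma}

\begin{proof}
Call a circle \emph{cut} if it meets $\alpha(F)$. By Lemma~\ref{lem:group}, $\alpha(F)$ is the set of jumps of $f$. A step function on a circle cannot have exactly one jump, so a cut circle contains at least two points of $\alpha(F)$. It remains to show that all circles are cut.

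The circle $\TT=\TT\times\{0\}$ is cut at $0$, so it contains $\beta=\alpha(e_i)$ for some $i$. As $\alpha$ is injective, $\beta$ is irrational. Let $J_L=\{0,e_i,\dots,Le_i\}$. The set $\alpha(F-J_L)$ divides the cut circles into $\#(F-J_L)$ arcs and avoids the other circles. We claim that for large $L$ these arcs carry distinct nonconstant patterns on $J_L$. A circle that is not cut would carry a constant pattern, giving $P_X(J_L)>\#(F-J_L)$. So the claim proves the lemma.

The patterns are nonconstant for large $L$, because $f$ is nonconstant on each cut circle and $\beta$ is irrational. To see that they are distinct, let $y,y'\in X$ agree on $\NN e_i$, and suppose that $z=\pi(y)$ and $z'=\pi(y')$ lie on cut circles. As $\NN\beta$ is dense in $\TT$, we have $f(z+t)=f(z'+t)$ for all but finitely many $t\in\TT$. So translation by $z'-z$ maps the jumps on the circle of $z$ to jumps. Take two of them, $\alpha(p)\neq\alpha(q)$, with images $\alpha(p'),\alpha(q')$, where $p,q,p',q'\in F$. Then $p-q=p'-q'\neq0$. Since $F$ is affinely independent, $p=p'$, and hence $z=z'$.

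By compactness, given $\varepsilon>0$, for large $L$ any two points on cut circles that give the same pattern on $J_L$ are joined by an arc of length less than $\varepsilon$. Choose $\varepsilon$ so that an arc of this length contains at most one jump. If the two points were in different components of $G\setminus\alpha(F-J_L)$, then for some $n\in J_L$ the translate of the joining arc by $\alpha(n)$ would contain exactly one jump, in its interior. The two patterns would then differ at $n$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Linked codings are uniformly recurrent, and they satisfy \eqref{eq:exact} by Lemma~\ref{lem:linked}. Conversely, let $x$ be uniformly recurrent and satisfy \eqref{eq:exact}. By Lemmas~\ref{lem:circle} and~\ref{lem:group}, it is a circle coding with $\alpha$ injective and with set of jumps $\alpha(F)$. By Lemma~\ref{lem:cut}, $G\setminus\alpha(F)$ consists of $d+1$ arcs. They carry different symbols, since $P_x(\{0\})=d+1$. So (L1) holds, and Lemma~\ref{lem:linked} gives (L2).

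If $\Phi$ is trivial, then (L2) is automatic, because both sets contain $-\alpha(e_i)$. The linked codings with trivial $\Phi$ are thus the codings by the arcs with endpoints $0,-\alpha(e_1),\dots,-\alpha(e_d)$, for injective $\alpha\colon\ZZ^d\to\TT$. Up to renaming, these are the Sturmian configurations $s_{\alpha,\rho}$ and $s'_{\alpha,\rho}$.

Condition (L1) gives $2\,\#\Phi\leq d+1$, so $\Phi$ is trivial if $d=2$. It is also trivial if $x$ is totally minimal, as in the proof of Theorem~\ref{thm:B}. For $d\geq3$, Example~\ref{ex:counter} gives the last assertion.
\end{proof}

\begin{remark}
In a linked coding, the permutation of the symbols given by $x^*_n\mapsto y^*_n$, $n\in F$, has one cycle for each circle of $G$. The flip condition assumed in \cite{BL} requires a single cycle. This is why Example~\ref{ex:counter} does not appear in the characterization obtained there.
\end{remark}

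\section{Weaker bounds do not force a rotation}\label{sec:sharp}

We end by showing that the complexity hypothesis of Theorem~\ref{thm:A} cannot be relaxed in two natural ways. Let $Y\subset\{0,1\}^\ZZ$ be the Thue--Morse subshift. It is minimal, aperiodic and uniquely ergodic, and its spectrum is not pure point. It has at most $4n$ factors of length $n$, and two distinct occurrences of a word in a point of $Y$ never overlap, see \cite{Fogg}.

\begin{remark}
Let $y\in Y$ and $x_{(i,j)}=(y_i,y_j)$. This configuration is aperiodic and uniformly recurrent, and it has at most $16mn$ patterns on an $m\times n$ rectangle parallel to the axes. Its spectrum is not pure point. So tilted boxes are needed in Theorem~\ref{thm:A}.
\end{remark}

\begin{proposition}
Let $\omega\colon\NN\to[1,\infty)$ be nondecreasing and unbounded. There is an aperiodic uniformly recurrent configuration $x$ on $\ZZ^2$ such that $P_x(S)\leq22\,\#S\,\omega(\#S)$ for all nonempty finite connected $S$, and no invariant measure on its orbit closure has pure point spectrum.
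\end{proposition}

\begin{proof}
Let $r_0=0$. Choose positive integers $r_k\geq2r_{k-1}$ such that $\omega(n)\geq2^k$ whenever $2n>r_k$. Fix $y,y^*\in Y$ in different orbits. Define the \emph{level} $\ell(j)$ of $j\in\ZZ$ as the largest $k\geq1$ such that $\sigma^jy$ and $y^*$ agree on $[-r_k,r_k]$, and as $0$ if there is no such $k$. The levels are finite and unbounded. Put
\[
x_{(i,j)}=\begin{cases}(y_j,1)&\text{if }2^{\ell(j)}\text{ divides }i,\\(y_j,0)&\text{otherwise.}\end{cases}
\]
Each finite pattern of $x$ is determined by a finite factor of $y$ and by the horizontal position modulo a power of $2$. So $x$ is uniformly recurrent. A period of $x$ must be horizontal and divisible by all powers of $2$, so $x$ is aperiodic. Its orbit closure factors onto $Y$, with $e_1$ acting trivially, which gives the assertion on the spectrum.

Let $S$ be connected with $n$ sites, and choose $K$ with $r_{K-1}<2n\leq r_K$. A translate of $S$ meets at most $n$ consecutive rows. If all these rows have level less than $K$, the pattern is determined by a factor of $y$ of length $n+2r_{K-1}\leq5n$ and by the horizontal position modulo $2^{K-1}$. This gives at most $20n\,2^{K-1}$ patterns.

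Otherwise, exactly one of these rows has level at least $K$, since occurrences do not overlap. As $n+r_{K-1}\leq r_K$, its position in $S$ determines the symbols of $y$ on all the rows, and the levels of the other rows. The second coordinates on the other rows are then fixed by the horizontal position modulo $2^{K-1}$. On the distinguished row they mark a residue class modulo a power of $2$. Such classes are nested or disjoint, so they have at most $2m$ traces on a set of $m$ sites. Summing over the rows of $S$ gives at most $2n\,2^{K-1}$ further patterns. Finally, $2^{K-1}\leq\omega(n)$ by the choice of $r_{K-1}$.
\end{proof}

\end{document}
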